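\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\PA}{\textnormal{PA}}
\newcommand{\Prov}{\textnormal{Pr}}
\newcommand{\Ax}{\textnormal{Ax}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\Con}{\textnormal{Con}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\at}[1]{\langle #1 \rangle}

\title{A short proof of global reflection from bounded induction
for compositional truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

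\begin{abstract}
We give a short proof that compositional truth with $\Delta_0$-induction
yields the global reflection principle and the truth of all axioms of Peano
Arithmetic. This implies the relative definability and non-conservativeness
theorem of Wcisło and Łełyk. The argument is the textbook soundness proof,
made available by one lemma, and it uses no partial truth predicates. We also
show that non-conservativeness persists when the quantifier axioms are stated
for closed terms and regularity is not assumed.
\end{abstract}

\section{Introduction}

The subject of this paper is the strength of bounded induction for a
compositional truth predicate. An extension of Peano Arithmetic ($\PA$) is
\df{conservative} over $\PA$ if all its arithmetical theorems are already
theorems of $\PA$. The notion matters in the debate on deflationism, where it
serves as a test of whether given principles of truth have substantial
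content. The usual way to show that a truth theory fails the test is to prove
in it that all theorems of $\PA$ are true, by induction on derivations. On its
face this takes $\Pi_1$-induction. Wcisło and Łełyk \cite{WL} showed, by an
indirect construction, that $\Delta_0$-induction is already
non-conservative. We show that the direct argument works with
$\Delta_0$-induction, after a few lines of preparation.

We first fix the notation. For the arithmetization of syntax see \cite{kaye}.

\begin{convention}\
\begin{itemize}
\item The arithmetical language has the symbols $0,S,+,\times,=$, the
connectives $\neg,\wedge,\vee$, the quantifiers $\forall,\exists$ and the
variables $v_0,v_1,\ldots$ Other connectives are abbreviations. Throughout,
$\otimes\in\{\wedge,\vee\}$ and $Q\in\{\forall,\exists\}$.
\item Expressions are identified with their codes. Formulae, proofs and finite
sequences are those of the theory in which we reason, so they may be
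nonstandard. A formula fixed in the metatheory is called \df{standard}.
\item $\num{x}$ is the numeral $S\ldots S0$ for $x$, and $t^\circ$ is the value
of the closed term $t$. By $\phi(t/v)$, or just $\phi(t)$, we denote the result
of substituting $t$ for the free occurrences of $v$ in $\phi$.
\item $\Sent(x)$ says that $x$ is an arithmetical sentence, and $\Ax_{\PA}(x)$
that it is an axiom of $\PA$. Induction axioms may have parameters and are
universally closed.
\item $\Prov_T(\phi)$ says that $\longrightarrow\phi$ has a proof in the sequent
calculus for first-order logic with equality, in which we admit additional
initial sequents $\longrightarrow\psi$ for sentences $\psi$ such that $T\psi$.
\end{itemize}
\end{convention}

\begin{definition}
The theory $\CT^-$ consists of $\PA$ and the following axioms for a new unary
predicate $T$:
\begin{enumerate}
\item $T(s=t)\equiv s^\circ=t^\circ$, for all closed terms $s,t$.
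\item $T(\phi\otimes\psi)\equiv T\phi\otimes T\psi$, for all sentences
$\phi,\psi$.
\item $T(\neg\phi)\equiv\neg T\phi$, for all sentences $\phi$.
\item $T(Qv\,\phi)\equiv Qx\ T\phi(\num{x}/v)$, for all sentences $Qv\,\phi$.
\end{enumerate}
We call a sentence $\phi$ \df{true} if $T\phi$.
\end{definition}

\begin{remark}
As in \cite{WL}, the last axiom speaks of numerals, and we do not assume
\df{regularity}, which is the principle
\begin{equation}\label{REG}\tag{REG}
s^\circ=t^\circ\rightarrow\bigl(T\phi(s)\equiv T\phi(t)\bigr)
\end{equation}
for closed terms $s,t$ and formulae $\phi$ with at most one free variable.
Quantifier axioms that speak of arbitrary closed terms are treated in
Section~\ref{sec:variation}.
\end{remark}

\section{Known results on bounded induction for truth}\label{sec:known}

The theory $\CT^-$ is conservative over $\PA$. This goes back to Kotlarski,
Krajewski and Lachlan \cite{KKL}, with later proofs by Enayat and Visser
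\cite{EV} and by Leigh \cite{leigh}. We study its weakest customary extension
by induction.

\begin{definition}
$\CT_0$ is $\CT^-$ together with induction for all $\Delta_0$ formulae of the
language containing $T$.
\end{definition}

\begin{definition}
The \df{global reflection principle} and the \df{axiom soundness property} for
$\PA$ are the sentences
\begin{gather}
\forall\phi\ \bigl(\Sent(\phi)\wedge\Prov_T(\phi)\rightarrow T\phi\bigr),
\label{GRP}\tag{GRP}\\
\forall\phi\ \bigl(\Ax_{\PA}(\phi)\rightarrow T\phi\bigr).
\label{ASP}\tag{ASP}
\end{gather}
\end{definition}

Kotlarski \cite{kotlarski} claimed that bounded induction makes all theorems of
$\PA$ true. Heck and Visser found a gap in his argument, to which we return in
the appendix. Wcisło and Łełyk \cite{WL} went around the gap. They built a
family of nonstandard partial truth predicates, proved that each is
compositional on its domain and satisfies full induction, and glued them into a
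new predicate $T'$ satisfying $\CT_0$, \eqref{GRP} and \eqref{ASP}.

Łełyk \cite{thesis,lelyk} then obtained reflection for $T$ itself, so the
statement of Theorem~\ref{main} below is due to him and to \cite{WL}. As we
recall it, his proof shows that truth commutes with nonstandard blocks of
quantifiers and that its restrictions to formulae of bounded depth satisfy full
induction. For the passage from the latter property to reflection see also
\cite[Section~4]{local}. Later work derives $\CT_0$ from seemingly weaker
principles \cite{EP,CLW,cieslinski}, and relies on these results for the
non-conservativeness of $\CT_0$.

What we offer is a proof which needs no auxiliary truth predicates, no
stratification of formulae by complexity and no theorem on full induction. Its
ingredients are old. Contracting many variables into one by sequence coding is
classical, and expressing substitution by $\exists v\,(v=t\wedge\phi)$ is a
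device of Tarski, see \cite{tarski}. The closest precedent known to us is
\cite[Section~4]{WL}, where the terms of a formula are replaced by projections
of one variable. That step uses a new function symbol and an extra regularity
axiom, and it serves to build further partial truth predicates. Tarski's device
makes the symbol and the axiom unnecessary, and we apply the contraction
directly to the lines of a proof.

\section{The main result}\label{sec:main}

Following Fujimoto \cite{fujimoto}, call a truth theory $U$
\df{$\PA$-relatively definable} in a theory $V$ if, for some formula $\tau(x)$,
$V$ proves every axiom of $U$ with $\tau$ in place of $T$. The main theorem of
\cite{WL} is the second sentence of the following statement.

\begin{theorem}\label{main}
$\CT_0$ proves \eqref{GRP} and \eqref{ASP}. Consequently
$\CT_0+\eqref{GRP}+\eqref{ASP}$ is $\PA$-relatively definable in $\CT_0$, and
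$\CT_0$ is not conservative over $\PA$.
\end{theorem}

Here is the plan. The usual soundness proof shows by induction that each line
of a derivation holds under all assignments, which is a $\Pi_1$ condition. We
shall find a sentence $\phi^*$, computable from $\phi$, which is true exactly
when $\phi$ holds under all assignments. The condition then becomes the atomic
statement $T\phi^*$, and bounded induction applies to it.

Until the proof of Theorem~\ref{main} we reason in $\CT_0$. Induction for
formulae containing $T$ enters only through the first lemma.

\begin{lemma}[Induction along a sequence]\label{seq}
Let $\sigma_0,\ldots,\sigma_n$ be a coded sequence of sentences. For $i\le n$,
the statement $T\sigma_i$ is equivalent to a $\Delta_0$ formula in $i$, with
parameters. Hence induction on $i\le n$ holds for all conditions built from
such statements by connectives and bounded quantifiers.
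\end{lemma}

\begin{proof}
By Gödel's $\beta$-function lemma in $\PA$, there are $c,d$ such that each
$\sigma_i$ is the remainder of $c$ modulo $1+(i+1)d$. So $T\sigma_i$ says that
some $y\le c$ is this remainder and satisfies $Ty$.
\end{proof}

\begin{definition}
Let $(a)_i$ be the exponent of the $i$-th prime in $a+1$, counting from $i=0$.
We regard every number $a$ as the \df{assignment} with $a(v_i)=(a)_i$. By
$a^v_x$ we denote the assignment which gives $v$ the value $x$ and otherwise
agrees with $a$. The sentence $\phi[a]$ arises from $\phi$ by substituting
$\num{a(v)}$ for each free variable $v$, and the closed term $t[a]$ is defined
likewise. We write
\[
a\models\phi\quad\text{for}\quad T(\phi[a]),
\]
and call $\phi$ \df{valid} if $a\models\phi$ for all $a$.
\end{definition}

The compositional axioms, applied to the sentences $\phi[a]$, read as follows.
\begin{itemize}
\item[(S1)] $a\models s=t$ iff $s[a]^\circ=t[a]^\circ$.
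\item[(S2)] The relation $\models$ commutes with $\neg$, $\wedge$ and $\vee$.
\item[(S3)] $a\models Qv\,\phi$ iff $Qx\ (a^v_x\models\phi)$.
\end{itemize}
If $a$ and $b$ agree on the free variables of $\phi$, then $\phi[a]$ and
$\phi[b]$ are the same sentence. Thus:
\begin{itemize}
\item[(S4)] Whether $a\models\phi$ depends only on the values that $a$ gives to
the free variables of $\phi$. A sentence is valid iff it is true.
\end{itemize}
For a standard formula, finitely many uses of these clauses show that $\models$
has its ordinary meaning. This remains so if we rename the variables or
substitute arbitrary numerals for some of them.

\begin{definition}\label{star}
Given $\phi$, let $n$ be least such that its free variables are among
$v_0,\ldots,v_{n-1}$, and let $z$ be $v_n$. Take a standard formula expressing
$(x)_y=u$, and let $\pi_i$ be its instance expressing $(z)_{\num{i}}=v_i$, with
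bound variables renamed to avoid clashes. Put
\[
\phi_0=\phi,\qquad
\phi_{i+1}=\exists v_i\,(\pi_i\wedge\phi_i)\quad(i<n),\qquad
\phi^*=\forall z\,\phi_n.
\]
Then $\phi^*$ is a sentence, and $\phi\mapsto\phi^*$ is primitive recursive.
\end{definition}

\begin{example}
If the free variables of $\phi$ are $v_0$ and $v_1$, then $\phi^*$ is
\[
\forall z\ \exists v_1\,\Bigl((z)_1=v_1\wedge
\exists v_0\,\bigl((z)_0=v_0\wedge\phi\bigr)\Bigr).
\]
Once $z$ has been chosen, each remaining quantifier has just one possible
witness.
\end{example}

\begin{lemma}[Contraction]\label{key}
A formula $\phi$ is valid iff $\phi^*$ is true.
\end{lemma}

\begin{proof}
Fix $a$ and let $b=a^z_a$, so that $b(z)=a$ and $b(v_i)=(a)_i$ for $i<n$. Since
$\pi_i$ is an instance of a standard formula, $b^{v_i}_x\models\pi_i$ holds iff
$x=(a)_i$. For this $x$ we have $b^{v_i}_x=b$. So by (S2) and (S3),
\[
b\models\phi_{i+1}\quad\text{iff}\quad b\models\phi_i\qquad(i<n).
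\]
By Lemma~\ref{seq}, the sentences $\phi_0[b],\ldots,\phi_n[b]$ all have the same
truth value. The first of them is $\phi[a]$ and the last is
$\phi_n(\num{a}/z)$. As $a$ was arbitrary, $\phi$ is valid iff
$\forall a\ T\phi_n(\num{a}/z)$, that is, iff $T\phi^*$.
\end{proof}

\begin{lemma}[Induction for validity]\label{ind}
Let $\psi_0,\ldots,\psi_m$ be a coded sequence of formulae. Suppose that each of
them is valid provided that all the earlier ones are. Then all are valid.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{seq} to $\psi_0^*,\ldots,\psi_m^*$ and the condition
$\forall j\le i\ T\psi_j^*$, and use Lemma~\ref{key}.
\end{proof}

This disposes of the difficulty. The next three lemmata are the usual soundness
proof, with Lemma~\ref{ind} in place of $\Pi_1$-induction.

\begin{lemma}[Substitution]\label{sub}
Let $s$ and $t$ be terms free for $v$ in $\phi$.
\begin{enumerate}
\item The formula $s=t\rightarrow\bigl(\phi(s/v)\equiv\phi(t/v)\bigr)$ is
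valid. In particular, \eqref{REG} holds.
\item If $x=t[a]^\circ$, then $a\models\phi(t/v)$ iff $a^v_x\models\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
List, by increasing length, the subformulae $\psi$ of $\phi$ in which $s$ and
$t$ are free for $v$. We apply Lemma~\ref{ind} to the corresponding formulae
$s=t\rightarrow(\psi(s)\equiv\psi(t))$.

For atomic $\psi$ use (S1) and the fact, provable in $\PA$, that replacing a
subterm by one of equal value preserves the value of a term. For connectives
use (S2). Let $\psi=Qw\,\eta$. If $v$ is not free in $\psi$, then $\psi(s)$ and
$\psi(t)$ coincide. Otherwise $w$ differs from $v$ and does not occur in $s$ or
$t$, and $\eta$ is earlier in the list. Suppose that $a\models s=t$. For every
$x$ we have $a^w_x\models s=t$ by (S4), and hence
$a^w_x\models\eta(s)\equiv\eta(t)$ by the induction hypothesis. Now (S2) and
(S3) give $a\models\psi(s)\equiv\psi(t)$.

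For the second claim take $s=\num{x}$ in the first, and note that
$\phi(\num{x}/v)[a]$ is the sentence $\phi[a^v_x]$.
\end{proof}

\begin{lemma}[Axiom soundness]\label{asp}
Every axiom of $\PA$ is true.
\end{lemma}

\begin{proof}
The finitely many axioms other than induction are standard sentences which
hold, so they are true. Consider the formula
\[
\iota\ =\ \Bigl(\phi(0/v)\wedge
\forall v\,\bigl(\phi\rightarrow\phi(Sv/v)\bigr)\Bigr)
\rightarrow\forall v\,\phi .
\]
Let $a$ satisfy its antecedent, and put $\sigma_x=\phi[a^v_x]$. By (S2), (S3)
and Lemma~\ref{sub}, we have $T\sigma_0$, and $T\sigma_x\rightarrow
T\sigma_{x+1}$ for all $x$. For any $m$, Lemma~\ref{seq} applied to
$\sigma_0,\ldots,\sigma_m$ gives $T\sigma_m$. Thus $a\models\forall v\,\phi$,
and $\iota$ is valid.

By (S3), prefixing a universal quantifier preserves validity. So
Lemma~\ref{ind}, applied to the sequence
$\iota,\ \forall w_1\iota,\ \forall w_2\forall w_1\iota,\ldots$ which ends with
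the universal closure of $\iota$, shows that this closure is valid. By (S4) it
is true.
\end{proof}

\begin{lemma}[Global reflection]\label{grp}
Every sentence provable from true premises is true.
\end{lemma}

\begin{proof}
Call a sequent $\Gamma\longrightarrow\Delta$ valid if every assignment
satisfying all members of $\Gamma$ satisfies some member of $\Delta$. This is
the validity of one formula. Indeed, let $\eta_0,\ldots,\eta_k$ list
$\neg\,0=0$, the negations of the members of $\Gamma$, and the members of
$\Delta$. Put $\delta_0=\eta_0$ and $\delta_{i+1}=\delta_i\vee\eta_{i+1}$. For
fixed $a$, Lemma~\ref{seq} and (S2) give
$T\delta_i[a]\equiv\exists j\le i\ T\eta_j[a]$ for all $i\le k$. So the sequent
is valid iff $\delta_k$ is.

Take a proof of $\longrightarrow\phi$ from true premises, and list its sequents
so that the premises of each inference precede its conclusion. By
Lemma~\ref{ind}, it suffices to check that initial sequents are valid and that
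the rules preserve validity.
\begin{itemize}
\item The sequents $\psi\longrightarrow\psi$ are trivially valid. The equality
axioms are valid by (S1) and Lemma~\ref{sub}, and the true premises by (S4).
\item The structural rules, cut and the propositional rules are sound for each
assignment separately, by (S2).
\item So are the rules $\forall$-left and $\exists$-right. Namely, by (S3) and
Lemma~\ref{sub}, $a\models\forall v\,\psi$ implies $a\models\psi(t/v)$, which in
turn implies $a\models\exists v\,\psi$.
\item Suppose that $\Gamma\longrightarrow\Delta,\forall v\,\psi$ is inferred
from the valid sequent $\Gamma\longrightarrow\Delta,\psi(w/v)$, where $w$ is not
free in the conclusion. Let $a$ satisfy all of $\Gamma$ and none of $\Delta$.
By (S4), so does $a^w_x$ for every $x$, whence $a^w_x\models\psi(w/v)$. By
Lemma~\ref{sub} and (S4), $a^v_x\models\psi$. Thus $a\models\forall v\,\psi$.
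The rule $\exists$-left is dual.
\end{itemize}
Hence the sentence $\phi$ is valid, and so it is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmata~\ref{asp} and~\ref{grp} prove \eqref{ASP} and \eqref{GRP} in $\CT_0$.
So the formula $T(x)$ itself is the required relative definition. The two
principles imply that every sentence provable in $\PA$ is true, while
$\neg\,0=0$ is not true. Hence $\CT_0\vdash\Con(\PA)$, and non-conservativeness
follows from Gödel's second incompleteness theorem.
\end{proof}

\begin{remark}
The proof is unchanged if the language has a further symbol for projection,
with its defining axiom and the corresponding clause for $t^\circ$. It
therefore also gives the reflection theorem of \cite[Section~4]{WL}, without
the regularity axiom assumed there.
\end{remark}

\section{A variation of the main result}\label{sec:variation}

The proof of Theorem~\ref{main} is complete, and this section is a supplement
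to it. Let $\CT_{0,t}$ be $\CT_0$ with the quantifier axioms replaced by
\[
T(Qv\,\phi)\equiv Qt\ T\phi(t/v),
\]
where $t$ ranges over closed terms. It is shown in \cite{WL} that
$\CT_{0,t}+\eqref{REG}$ is not conservative over $\PA$. Whether this holds
without \eqref{REG} is recorded as open in \cite[Section~4.2]{cieslinski},
following \cite{CLW}. Tarski's device settles this as well. Here we do define a
new predicate, by a recursion in the spirit of the partial truth predicates of
\cite{WL}.

\begin{theorem}
$\CT_0+\eqref{GRP}+\eqref{ASP}+\eqref{REG}$ is $\PA$-relatively definable in
$\CT_{0,t}$. In particular, $\CT_{0,t}$ proves $\Con(\PA)$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:main}, it is enough to define in $\CT_{0,t}$ a predicate
$T'$ satisfying $\CT_0$. Every number is the value of a closed term, so external
induction on a standard formula $\alpha$ gives
\begin{equation}\label{disq}
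T\alpha(t_1,\ldots,t_r)\equiv\alpha(t_1^\circ,\ldots,t_r^\circ)
\end{equation}
for all closed terms $t_1,\ldots,t_r$.

Fix distinct variables $x,y,z$. If $\theta$ has only $x$ free and $t$ does not
contain $x$, let $\theta\at{t}$ be $\exists x\,(x=t\wedge\theta)$. For closed
$t$ the compositional axioms give
\begin{equation}\label{guard}
T\theta\at{t}\equiv\exists s\,\bigl(s^\circ=t^\circ\wedge T\theta(s/x)\bigr).
\end{equation}
So the truth of $\theta\at{t}$ depends on $t$ only through its value, whatever
$\theta$ may be.

Choose standard formulae with the following meanings.
\begin{itemize}
\item $E(x)$: $x$ is an equation between closed terms of equal value.
\item $N(x,y)$: $x$ is the negation of $y$.
\item $B(x,y,z)$: $x$ is $y\wedge z$ or $y\vee z$.
\item $I(x,y)$: $x$ is a sentence $Qv\,\psi$, and $y$ is $\psi(\num{n}/v)$ for
some $n$.
\end{itemize}
By primitive recursion, assign to each formula $\phi$ a formula $\theta_\phi$
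with only $x$ free:
\begin{align*}
\theta_{s=t}&=E(x),\\
\theta_{\neg\psi}&=\exists y\,\bigl(N(x,y)\wedge\neg\theta_\psi\at{y}\bigr),\\
\theta_{\psi\otimes\eta}&=\exists y\exists z\,\bigl(B(x,y,z)\wedge
 (\theta_\psi\at{y}\otimes\theta_\eta\at{z})\bigr),\\
\theta_{\exists v\psi}&=\exists y\,\bigl(I(x,y)\wedge\theta_\psi\at{y}\bigr),\\
\theta_{\forall v\psi}&=\forall y\,\bigl(I(x,y)\rightarrow\theta_\psi\at{y}\bigr).
\end{align*}
The terms in $\phi$ play no role in this recursion, so
$\theta_{\psi(\num{n}/v)}=\theta_\psi$.

Write $R_\phi(k)$ for $T\theta_\phi\at{\num{k}}$. By \eqref{guard},
$T\theta_\phi\at{t}\equiv R_\phi(t^\circ)$ for every closed $t$. Using this,
\eqref{disq}, \eqref{guard} and a fixed finite number of compositional steps, we
obtain
\begin{align*}
R_{s=t}(k)&\equiv E(k),\\
R_{\neg\psi}(k)&\equiv\exists l\,\bigl(N(k,l)\wedge\neg R_\psi(l)\bigr),\\
R_{\psi\otimes\eta}(k)&\equiv\exists l\exists m\,\bigl(B(k,l,m)\wedge
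 (R_\psi(l)\otimes R_\eta(m))\bigr),\\
R_{\exists v\psi}(k)&\equiv\exists l\,\bigl(I(k,l)\wedge R_\psi(l)\bigr),\\
R_{\forall v\psi}(k)&\equiv\forall l\,\bigl(I(k,l)\rightarrow R_\psi(l)\bigr).
\end{align*}
Define $T'(\phi)$ as $\Sent(\phi)\wedge R_\phi(\phi)$. The first three
equivalences give the axioms of $\CT^-$ for equations and connectives. The last
two give
\[
T'(Qv\,\psi)\ \equiv\ Qn\ R_\psi\bigl(\psi(\num{n})\bigr)\ \equiv\
Qn\ T'\psi(\num{n}).
\]

It remains to verify bounded induction. Over $\PA$, a predicate satisfies
$\Delta_0$-induction iff its extension below each number is coded
\cite[Lemma~4.2]{EP}. Given $b$, choose $c$ greater than all the codes
$\theta_\phi\at{\num{\phi}}$ for sentences $\phi<b$. The extension of $T$ below
$c$ has a code. The extension of $T'$ below $b$ is arithmetically definable from
this code, and so it is coded too.
\end{proof}

\section{Appendix}

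We indicate how Section~\ref{sec:main} bears on Kotlarski's argument, as
analysed in the appendix of \cite{WL}. That argument runs by induction on
Hilbert-style proofs, and the gap takes one of two forms.

If the calculus has a generalization rule, the induction hypothesis must say
that a line is true under all substitutions of numerals. This is validity in
our sense, and Lemma~\ref{ind} supplies the induction.

If the calculus derives only sentences, one has to know that the universal
closure of a valid formula is true. A direct attempt would start from a false
closure and choose counterexamples to its quantifiers one after another. There
may be nonstandardly many choices, with no bound given in advance, so
$\Delta_0$-induction does not apply. For $\phi^*$ only one choice is made, and
it determines the whole sequence of sentences to be examined. This is why
Lemma~\ref{key} has a direct proof. The statement about closures then follows
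from it, as in the last paragraph of the proof of Lemma~\ref{asp}.

\begin{thebibliography}{99}

\bibitem{cieslinski} C.~Cieśliński, Nonconservativity of $CT^-+PS$ over $PA$,
arXiv:2612.11590, 2026.

\bibitem{CLW} C.~Cieśliński, M.~Łełyk, B.~Wcisło, The two halves of disjunctive
correctness, \emph{Journal of Mathematical Logic} 23 (2023), 2250026.

\bibitem{EP} A.~Enayat, F.~Pakhomov, Truth, disjunction, and induction,
\emph{Archive for Mathematical Logic} 58 (2019), 753--766.

\bibitem{EV} A.~Enayat, A.~Visser, New constructions of satisfaction classes,
in \emph{Unifying the Philosophy of Truth}, Springer, 2015, 321--335.

\bibitem{fujimoto} K.~Fujimoto, Relative truth definability of axiomatic truth
theories, \emph{Bulletin of Symbolic Logic} 16 (2010), 305--344.

\bibitem{kaye} R.~Kaye, \emph{Models of Peano Arithmetic}, Oxford University
Press, 1991.

\bibitem{kotlarski} H.~Kotlarski, Bounded induction and satisfaction classes,
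\emph{Zeitschrift für mathematische Logik und Grundlagen der Mathematik} 32
(1986), 531--544.

\bibitem{KKL} H.~Kotlarski, S.~Krajewski, A.~H.~Lachlan, Construction of
satisfaction classes for nonstandard models, \emph{Canadian Mathematical
Bulletin} 24 (1981), 283--293.

\bibitem{leigh} G.~E.~Leigh, Conservativity for theories of compositional truth
via cut elimination, \emph{Journal of Symbolic Logic} 80 (2015), 845--865.

\bibitem{thesis} M.~Łełyk, \emph{Axiomatic Theories of Truth, Bounded Induction
and Reflection Principles}, PhD thesis, University of Warsaw, 2017.

\bibitem{lelyk} M.~Łełyk, Model theory and proof theory of the global reflection
principle, \emph{Journal of Symbolic Logic} 88 (2023), 738--779.

\bibitem{local} M.~Łełyk, B.~Wcisło, Local collection scheme and end-extensions
of models of compositional truth, arXiv:2006.11124, 2020.

\bibitem{tarski} A.~Tarski, A simplified formalization of predicate logic with
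identity, \emph{Archiv für mathematische Logik und Grundlagenforschung} 7
(1965), 61--79.

\bibitem{WL} B.~Wcisło, M.~Łełyk, Notes on bounded induction for the
compositional truth predicate, \emph{Review of Symbolic Logic} 10 (2017),
455--480; arXiv:1712.00470.

\end{thebibliography}

\end{document}
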